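# Asymptotic stability and exact stability thresholds for solitons of the nonlinear Schrödinger equation in a Pöschl–Teller potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear Schrödinger equation (NLSE) with nonlinearity $g|\psi|^{2\kappa}\psi$ and a Pöschl–Teller potential has exact solitons proportional to $\operatorname{sech}^{1/\kappa}x$. We prove that, in explicit parameter domains, these solitons are asymptotically stable: every small finite-energy perturbation radiates away, and the solution converges locally to a nearby soliton. For $g=-1$ and $\kappa\ge1$ this holds at every depth of the well, hence at every amplitude. No spectral hypothesis is needed. The proof also covers, for $g=-1$ and every $\kappa>0$, all ground states of any exponentially decaying well with one bound state, and the largest ground states of any exponentially decaying well. For $g=+1$ we find the exact stability boundary and show that it differs from the curve given by Derrick's theorem. For the repulsive potential we count the growing modes exactly.

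## I. Introduction

Potentials built from supersymmetric and $\mathcal{PT}$-symmetric superpotentials are among the few in which a soliton of the NLSE is known in closed form [1]. Cooper *et al.* [2] and Dawson *et al.* [3] studied the real Pöschl–Teller member of this family. They located a stability boundary using Derrick's theorem, collective coordinates and numerics. Reference [3] also showed linear stability for a repulsive nonlinearity and linear instability for a repulsive potential. However, stretching the soliton can only detect an instability, and linear stability does not determine the fate of a perturbed soliton.

That fate is the subject of a separate literature, reviewed in [4]. On the line with a potential, convergence to a soliton is known at small amplitude [5–7]. The results at larger amplitude assume properties of the linearized spectrum [8, 9]. Without a potential, such assumptions have been verified for equations close to the cubic one [10, 11]. We know of no unconditional theorem for solitons of arbitrary size in a regular potential well.

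Here we prove such a theorem and determine the exact stability diagram of the solutions of [3]. The nonlinear argument follows the virial–Kato scheme of Cuccagna and Maeda [11, 12], with the virial estimate of Kowalczyk, Martel and Muñoz [13]. The spectral assumptions are replaced by one inequality for a supersymmetric partner operator, of the type used in [10, 14], which we then verify.

### A. The solutions and their stability

The equation is
$$i\psi_t+\psi_{xx}-V(x)\psi+g|\psi|^{2\kappa}\psi=0,\qquad g=\pm1,\quad\kappa>0.\tag{1.1}$$
It is locally well posed in $H^1$ and conserves
$$M=\int|\psi|^2,\qquad H=\int\Big(|\psi_x|^2+V|\psi|^2-\frac{g|\psi|^{2\kappa+2}}{\kappa+1}\Big).$$
We write $s=\operatorname{sech}x$, $\tau=\tanh x$ and $\gamma=1/\kappa$. The norm $\|\cdot\|$ and the product $\langle\cdot,\cdot\rangle$ are those of $L^2$.

For $V=-\lambda\tilde b^2s^2$ with $\lambda=\pm1$, the exact solution is $e^{i\omega_0t}\phi$, where
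$$\omega_0=\gamma^2,\qquad\phi=A_0s^\gamma,\qquad gA_0^{2\kappa}=\gamma(\gamma+1)-\lambda\tilde b^2\equiv\tfrac12\gamma\sigma.\tag{1.2}$$
The last equality defines the parameter $\sigma$.

A soliton is *orbitally stable* if solutions starting near $\phi$ stay near the circle $\{e^{i\theta}\phi\}$ in $H^1$. We call it *asymptotically stable* if there are constants $a,C>0$ with the following property. Whenever $\delta=\|\psi(0)-\phi\|_{H^1}$ is small enough, the solution is global and
$$\psi=e^{i\theta(t)}(\phi_{\omega(t)}+u),\qquad\|u\|_{H^1}+|\omega-\omega_0|\le C\delta,\qquad\int_0^\infty\|e^{-a|x|}u\|_{H^1}^2\,dt\le C\delta^2.\tag{1.3}$$
Moreover $\omega(t)\to\omega_+$, and $e^{-i\theta(t)}\psi(t)\to\phi_{\omega_+}$ uniformly on bounded intervals. Here $\phi_\omega$ is the branch of soliton profiles through $\phi$.

The thresholds are determined by the series
$$F(\sigma)=\sum_{m=0}^\infty\frac{\mu_m}{\sigma_{2m}-\sigma},\qquad\sigma_n=n(n+2\gamma+1),\qquad\mu_m=\frac{(4m+2\gamma+1)\,(2m)!}{(2\gamma+1)\,(2\gamma+1)_{2m}},\tag{1.4}$$
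where $(\cdot)_n$ is the Pochhammer symbol. Its terms are $O(m^{-1-2\gamma})$. On each interval $(\sigma_{2m},\sigma_{2m+2})$ the function $F$ increases from $-\infty$ to $+\infty$, so it has exactly one zero $\sigma_m^*$ there. We prove the following for the three cases of [3].

**(I) Attractive nonlinearity in a well** ($g=\lambda=1$, so $0<\sigma<\sigma_1$). For $\kappa\le2$ the soliton is orbitally stable. For $\kappa>2$ it is orbitally stable above, and orbitally unstable below, the depth
$$\tilde b_*^2=\gamma(\gamma+1)-\tfrac12\gamma\sigma_0^*.$$
If $\tilde b^2_{\rm crit}$ denotes the Derrick value of [2, 3], then
$$\tilde b^2_{\rm crit}<\tilde b_*^2<\gamma(1+\gamma)^2(1-2\gamma).\tag{1.5}$$
The soliton is asymptotically stable in each of these situations:

- $\kappa>1$ and $\tilde b^2>\gamma(\gamma+1)-\gamma^2\min(\gamma,1-\gamma)$;
- $1<\kappa\le1+\sqrt2$ and $\tilde b^2>\gamma^2(3+\gamma)/2$;
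- $\kappa=1$, at every depth, for even perturbations.

**(II) Attractive nonlinearity on a barrier** ($g=1$, $\lambda=-1$, so $\sigma>\sigma_1$). The number of independent exponentially growing modes is
$$N=\#\{m\ge0:\sigma_{2m+1}<\sigma\}+\#\{m\ge0:\sigma_m^*<\sigma\},\tag{1.6}$$
and all growth rates are real.

**(III) Repulsive nonlinearity in a well** ($g=-1$, $\lambda=1$, so $\sigma<0$). The soliton is always orbitally stable. It is asymptotically stable in each of these situations:

- $\kappa\ge1$, at every depth;
- $\kappa<1$ and $\tilde b^2>\gamma(\gamma+1)+4\gamma^3(\gamma-1)$;
- $\kappa\ge1/2$, at every depth, for even perturbations.

Section II states a general criterion for asymptotic stability. Section III derives the exact thresholds. Section IV verifies the criterion, both for (1.2) and for general wells. Sections V and VI prove the criterion, and Section VII gives our conclusions.

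## II. Linearization and the gap condition

In this section and in Sections V and VI, $V$ is any real continuous potential with $|V|\le Ce^{-c_0|x|}$. The profile $\phi\in H^2$ is any positive solution of
$$-\phi''+(V+\omega_0)\phi=g\phi^{2\kappa+1},\qquad\omega_0>0.$$
At each end of the line $\phi$ is a multiple of the decaying Jost solution. Hence the superpotential $W=-\phi'/\phi$ tends to $\pm\sqrt{\omega_0}$ exponentially, and $W'$ decays exponentially.

For $\psi=e^{i\omega_0t}(\phi+u_1+iu_2)$ the linearized equations are $\partial_tu_1=L_-u_2$ and $\partial_tu_2=-L_+u_1$, where
$$L_-=-\partial_x^2+V+\omega_0-g\phi^{2\kappa}=S^*S,\qquad L_+=L_--2\kappa g\phi^{2\kappa},\qquad S=\partial_x+W.$$
The partner of $L_-$ is $SS^*=\omega_0+D$, where $D=-\partial_x^2+U$ and $U=W^2+W'-\omega_0$ decays exponentially. Since $1/\phi\notin L^2$, the spectrum of $SS^*$ is that of $L_-$ with $0$ removed. Also $S^*$ maps $H^2$ bijectively onto $H^1\cap\phi^\perp$.

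For real $v\in H^2$ define
$$\begin{aligned}\mathcal Q[v]&=\langle L_+S^*v,S^*v\rangle-\omega_0^2\|v\|^2\\&=\|Dv\|^2+2\omega_0\int(v'^2+Uv^2)-2\kappa g\|\phi^\kappa S^*v\|^2.\end{aligned}\tag{2.1}$$
The *gap condition* is that, for some $\epsilon_0>0$,
$$\mathcal Q[v]\ge\epsilon_0\|\phi^\kappa S^*v\|^2\qquad\text{for all }v\in H^2.\tag{G}$$

**Theorem 1.** *Let $\kappa>0$ and $g=\pm1$. If (G) holds, then $\phi$ is asymptotically stable. If $V$ and $\phi$ are even, $L_+$ has at most one negative eigenvalue, and (G) holds for odd $v$, then $\phi$ is asymptotically stable under even perturbations.*

We prove the first statement. The second follows by the same proof within even functions, since $S$ and $S^*$ reverse parity. Its extra hypothesis on $L_+$ is used only in Lemma 2(b).

By (2.1), condition (G) implies
$$\langle L_+u,u\rangle>0\qquad\text{for }0\ne u\in H^1\cap\phi^\perp.\tag{2.2}$$
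The consequences of (2.2) are classical [15, 16].

**Lemma 1.** *Under (2.2), the solution is global for small $\delta$ and stays within $C\delta$ of the circle $\{e^{i\theta}\phi\}$. Moreover $L_+$ is invertible, and $\eta=-L_+^{-1}\phi$ satisfies $\langle\phi,\eta\rangle\ne0$.*

*Proof.* Both $L_\pm$ are form-compact perturbations of $-\partial_x^2+\omega_0$ and are strictly positive on $\phi^\perp$. They are therefore coercive there in $H^1$. The conserved functional $H+\omega_0M+\Lambda(M-M[\phi])^2$ is stationary at $\phi$, with quadratic part
$$\langle L_+u_1,u_1\rangle+\langle L_-u_2,u_2\rangle+4\Lambda\langle u_1,\phi\rangle^2.$$
Choose the phase so that $u_2\perp\phi$. For large $\Lambda$ this form is coercive, which gives the first claim.

If $g=-1$, then $L_+>0$. If $g=1$, then $\langle L_+\phi,\phi\rangle<0$. A zero mode would then span with $\phi$ a plane on which $L_+\le0$, contradicting (2.2). Finally, $\langle\phi,\eta\rangle=-\langle L_+\eta,\eta\rangle$, so its vanishing would also contradict (2.2). ∎

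## III. Exact domains of stability

### A. The constrained spectrum

For the solutions (1.2) we have $W=\gamma\tau$ and $L_+=L_--\sigma s^2$. The Gegenbauer functions $e_n=s^\gamma C_n^{(\gamma+1/2)}(\tau)$ satisfy $L_-e_n=\sigma_ns^2e_n$. They form an orthogonal basis of $H^1$ for the form of $L_-+s^2$. Thus $L_+$ has one negative eigenvalue for each $\sigma_n<\sigma$.

On even functions $L_+$ is invertible when $\sigma\notin\{\sigma_{2m}\}$. Expanding $L_+^{-1}s^\gamma$ in the $e_n$ and using (A2) and (A3) gives the Vakhitov–Kolokolov quantity [17]:
$$\langle L_+^{-1}s^\gamma,s^\gamma\rangle=\sum_m\frac{\langle s^\gamma,e_{2m}\rangle^2}{(\sigma_{2m}-\sigma)\|se_{2m}\|^2}=\frac{c_1[\gamma]^2}{c_1[\gamma+1]}F(\sigma).\tag{3.1}$$

On $H^1\cap\phi^\perp$ the form of $L_-$ is coercive, while $\|su\|^2$ is positive and compact. The two forms are therefore diagonalized together by the solutions of
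$$(L_--\varsigma s^2)u=c\,\phi,\qquad u\perp\phi.\tag{3.2}$$
For odd $u$ we have $c=0$, so $\varsigma=\sigma_{2m+1}$.

For even $u$ the value $\varsigma=\sigma_{2m}$ is impossible. Indeed, pairing with $e_{2m}$ would give $c=0$ and $u\propto e_{2m}$, which is not orthogonal to $\phi$. So $u=c(L_--\varsigma s^2)^{-1}\phi$, and the constraint becomes $F(\varsigma)=0$.

Each value of $\varsigma$ is simple within its parity class. Hence $L_+$ has exactly $N$ negative directions on $\phi^\perp$, with $N$ given by (1.6). Moreover, (2.2) holds precisely when $\sigma<\min(\sigma_1,\sigma_0^*)$.

Now let $(u_1,u_2)e^{zt}$ be a mode with $z\ne0$. Then $v=Su_2$ solves
$$Kv=-z^2v,\qquad K=SL_+S^*.$$
Conversely, such a $v$ gives the mode $u_1=S^*v/z$, $u_2=-L_+u_1/z$. The operator $K$ is self-adjoint, with essential spectrum $[\omega_0^2,\infty)$. Since $S^*$ maps onto $H^1\cap\phi^\perp$, it has $N$ negative eigenvalues. This proves the statement of case II.

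For example, $\kappa=2$ gives $\mu_m=1$ and $F=\frac{\pi}{4\varrho}\tan\frac{\pi\varrho}2$ with $\varrho^2=1+\sigma$. On the barrier we then have $N=2\,\#\{j\ge1:j^2<1+\tilde b^2\}$.

### B. The threshold in the well

Equations (3.1) and (A4) give
$$F(\sigma_1)=\frac{1-2\gamma}{2\gamma(2\gamma+1)}.$$
Thus $\sigma_0^*<\sigma_1$ exactly when $\kappa>2$. Lemma 1 now gives orbital stability in case III, in case I for $\kappa\le2$, and in case I for $\kappa>2$ and $\sigma<\sigma_0^*$.

For $\sigma_0^*<\sigma<\sigma_1$, the operator $L_+$ is invertible with one negative eigenvalue. Also $dM/d\omega=-2\langle L_+^{-1}\phi,\phi\rangle<0$. We apply the theorem of Grillakis, Shatah and Strauss [16]. It states that a standing wave is orbitally unstable if $dM/d\omega<0$ and the Hessian of $H+\omega M$ has one negative eigenvalue, a kernel spanned by $i\phi$, and otherwise positive spectrum bounded away from zero. This proves the instability in case I.

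For $\kappa>2$ the equation $F(\sigma_0^*)=0$ also gives
$$\frac1{\sigma_0^*}=\sum_{m\ge1}\frac{\mu_m}{\sigma_{2m}-\sigma_0^*}<F(\sigma_1)+\frac1{\sigma_1}=\frac1{2\gamma(\gamma+1)(2\gamma+1)}.$$
This is the upper bound in (1.5).

### C. Comparison with Derrick's theorem

The stretch $\beta^{1/2}\phi(\beta x)$ has tangent $u_D=\frac12\phi+x\phi'\in\phi^\perp$ at $\beta=1$. The second derivative of the energy there is $2\langle L_+u_D,u_D\rangle$. Derrick's threshold is therefore the Rayleigh quotient
$$\sigma_D=\frac{\langle L_-u_D,u_D\rangle}{\|su_D\|^2}\ge\sigma_0^*.$$
Equality requires $u_D$ to solve (3.2). By (A4),
$$(L_--\varsigma s^2)u_D=-2\gamma^2\phi+s^2\phi\left[\gamma(\sigma_1-\varsigma)(1-x\tau)-\varsigma\left(\tfrac12-\gamma\right)\right].$$
This is a multiple of $\phi$ only if the bracket vanishes identically, which forces $\varsigma=\sigma_1$ and $\gamma=\frac12$.

Hence $\sigma_D>\sigma_0^*$ for every $\kappa\ne2$, and (1.5) follows. For each $\kappa>2$ there is an interval of depths on which the soliton passes Derrick's test and is nevertheless unstable.

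## IV. Verification of the gap condition

### A. The Pöschl–Teller solitons

Put $\alpha=\gamma(1-\gamma)$. Then $D=-\partial_x^2+\alpha s^2$, and (2.1) becomes
$$\mathcal Q_\sigma[v]=\|Dv\|^2+2\gamma^2\int(v'^2+\alpha s^2v^2)-\sigma\int s^2(v'-\gamma\tau v)^2.\tag{4.1}$$
If $\mathcal Q_{\bar\sigma}\ge0$, then (G) holds for every $\sigma<\bar\sigma$. We give five such values of $\bar\sigma$.

1. For $\gamma\le1$ take $\bar\sigma=0$, since $\alpha\ge0$. On odd functions the same value works for all $\gamma\le2$, by (A5).

2. For $\gamma>1$ take $\bar\sigma=-4k/\gamma$, where $k=2\gamma^3(\gamma-1)$. Drop $\|Dv\|^2$ and add $k\int(s^2\tau v^2)'=0$. The integrand becomes
$$\Big(2\gamma^2+\frac{4k}\gamma s^2\Big)v'^2-6k\,s^2\tau vv'+(4\gamma-3)k\,s^2\tau^2v^2.$$
It is nonnegative if $(2\gamma^2+4ks^2/\gamma)(4\gamma-3)\ge9ks^2$. This inequality is affine in $s^2$ and holds at $s=0$. At $s=1$ it reads $7\gamma^2-15\gamma+9\ge0$, which is always true.

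3. For $\gamma<1$ take $\bar\sigma=2\gamma\min(\gamma,1-\gamma)$. Indeed, the Cauchy–Schwarz inequality gives
$$s^2(v'-\gamma\tau v)^2\le\Big(s^2+\frac{\gamma\tau^2}{1-\gamma}\Big)(v'^2+\alpha s^2v^2).$$

4. For $\sqrt2-1\le\gamma<1$ take $\bar\sigma=(1-\gamma)(2+\gamma)$. By (A6),
$$\mathcal Q_{\bar\sigma}[v]=\int v''^2+\big[2\gamma^2-(1-\gamma)(2-\gamma)s^2\big]v'^2+\alpha\gamma^2s^2v^2.$$
The ground-state energy of $-\partial_x^2-(1-\gamma)(2-\gamma)s^2$ is $-(1-\gamma)^2$. Applying this to $v'$ gives $\mathcal Q_{\bar\sigma}[v]\ge[2\gamma^2-(1-\gamma)^2]\|v'\|^2\ge0$.

5. For $\gamma=1$ and odd $v$ take $\bar\sigma=4=\sigma_1$. By (A6) and an integration by parts,
$$\mathcal Q_4[v]=\int v''^2+(2-4s^2)v'^2+(4s^2-8s^4)v^2=\|(Sv)'\|^2+\int(v'^2-2s^2v^2).$$
This is nonnegative by (A5). The factorization is the mirror identity of [14].

In cases I and III we have $\sigma<\sigma_1$, so $L_+$ has at most one negative eigenvalue. Converting $\sigma<\bar\sigma$ into a condition on $\tilde b^2$ by (1.2), Theorem 1 gives all the statements on asymptotic stability in Section I A.

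More generally, let $\sigma_\sharp(\gamma)$ be the largest $\bar\sigma$ with $\mathcal Q_{\bar\sigma}\ge0$. Theorem 1 applies for all $\sigma<\sigma_\sharp$. For $\sigma>\sigma_\sharp$ the operator $K$ has an eigenvalue below $\omega_0^2$. The soliton then has an internal mode, a growing mode or an additional zero mode.

### B. General wells

**Theorem 2.** *Let $g=-1$ and $\kappa>0$, and let $V$ be as in Section II.*

*(a) If $-\partial_x^2+V$ has exactly one negative eigenvalue, every positive soliton is asymptotically stable.*

*(b) For any such $V$, with any number of bound states, every positive soliton with sufficiently small $\omega_0$ is asymptotically stable.*

*Proof.* Suppose that $L_--\omega_0=-\partial_x^2+V+\phi^{2\kappa}$ has only one negative eigenvalue, necessarily $-\omega_0$. Then $D\ge0$, and (2.1) gives (G) with $\epsilon_0=2\kappa$. Since $\phi^{2\kappa}>0$, this proves (a).

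For (b), suppose that there are profiles $\phi_n$ with frequencies $\omega_n\downarrow0$ such that each form
$$\mathcal A_n[y]=\int y'^2+(V+\phi_n^{2\kappa})y^2$$
has two negative directions. Then there are $y_n\in H^1$ with $y_n(0)=0$ and $\mathcal A_n[y_n]<0$. We may assume $2\kappa\sqrt{\omega_1}<c_0$.

The profiles increase with $n$. Otherwise, consider a maximal interval on which $\phi_n>\phi_{n+1}$. The Wronskian $\phi_{n+1}\phi_n'-\phi_n\phi_{n+1}'$ would increase strictly there, while being nonnegative at the left end and nonpositive at the right end. This is impossible.

Evaluating the equation at a maximum gives $\phi_n^{2\kappa}\le\|V\|_\infty$. So $\phi_n$ converges locally uniformly to a positive solution of $\phi_\infty''=(V+\phi_\infty^{2\kappa})\phi_\infty$. Since $\phi_1\gtrsim e^{-\sqrt{\omega_1}|x|}$, we have $V+\phi_n^{2\kappa}\ge0$ outside a fixed bounded interval.

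Normalize $y_n$ in $L^2$ of that interval. Then $\|y_n'\|$ is bounded, and a subsequence converges locally uniformly to some $y\ne0$ with $y(0)=0$ and $y'\in L^2$. Fatou's lemma gives $\mathcal A_\infty[y]\le0$.

Let $\chi_R=\chi(x/R)$, where $0\le\chi\le1$ is smooth and even, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. Since $y^2=o(|x|)$, we have $\|\chi_R'y\|\to0$. Therefore
$$0\ge\mathcal A_\infty[y]=\lim_{R\to\infty}\mathcal A_\infty[\chi_Ry]=\lim_{R\to\infty}\int\phi_\infty^2\big[(\chi_Ry/\phi_\infty)'\big]^2.$$
So $y$ is a multiple of $\phi_\infty$. As $y(0)=0$, it vanishes, a contradiction. ∎

The monotonicity just proved shows that the solitons in (b) are the largest ones.

## V. Linear analysis at real frequencies

We now assume (G). Since $L_+$ is invertible, it remains invertible on spaces with a weak exponential weight. The implicit function theorem in such a space gives a $C^1$ branch of real profiles $\phi_\omega$ near $\omega_0$. We write $\eta_\omega=\partial_\omega\phi_\omega$, so that $\eta_{\omega_0}=\eta$.

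Put $r=\min(2\kappa,1)$. Fix $a>0$ so small that $w=e^{-a|x|}$ satisfies
$$|V|+|\phi_\omega|^r+|\eta_\omega|\lesssim w^4.$$

For $E\in\mathbb R$ and $Y=(f,h)$, define
$$\mathcal H_EY=\begin{pmatrix}(-\partial_x^2+\omega_0-E)f\\(-\partial_x^2+\omega_0+E)h\end{pmatrix}+PY,\qquad P=V-g\phi^{2\kappa}\begin{pmatrix}\kappa+1&\kappa\\\kappa&\kappa+1\end{pmatrix}.$$
With $p=f+h$ and $q=f-h$, the equation $\mathcal H_EY=0$ reads
$$L_+p=Eq,\qquad L_-q=Ep.$$

**Lemma 2.** *Let $E>0$ and $\mathcal H_EY=0$. Then $Y=0$ in each of the following cases.*

*(a) $E\le\omega_0$, the function $f$ is bounded, and $f'$, $h$, $h'$ and $(\omega_0-E)f$ decay exponentially.*

*(b) $E>\omega_0$, and $Y\to0$ as $|x|\to\infty$.*

*Proof.* We may take $Y$ real.

(a) The function $v=Sq$ is bounded and satisfies $S^*v=Ep$. The equation for $q$ shows that $q''\in L^2$, so $v'\in L^2$. Then $v''=(Wv)'-Ep'\in L^2$ as well.

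The second expression in (2.1) makes sense for such $v$, and we write $\mathcal Q[\cdot,\cdot]$ for its bilinear form. Since $(\chi_Rv)'\to v'$ in $H^1$, both $\mathcal Q[\chi_Rv]$ and $\mathcal Q[v,\chi_Rv]$ tend to $\mathcal Q[v]$. In particular (G) extends to $v$. On the other hand, $L_+S^*v=E^2q$ gives
$$\mathcal Q[v,\chi_Rv]=(E^2-\omega_0^2)\int\chi_Rv^2\le0.$$
Hence $S^*v=0$, so $p=0$, and then $q=0$.

(b) We adapt the sign argument of Collot, Germain and Pacherie [18]. Put $k=\sqrt{E-\omega_0}$ and $\nu=\sqrt{E+\omega_0}$. Since $P$ is integrable, Levinson's theorem [19] gives a basis of solutions asymptotic at $+\infty$ to $(e^{\pm ikx},0)$ and $(0,e^{\pm\nu x})$, together with their derivatives.

A nonzero decaying solution thus has $p\sim ce^{-\nu x}$ with $c\ne0$, and $q=O(e^{-\nu x})$. The same holds at $-\infty$. Because $E\langle p,\phi\rangle=\langle L_-q,\phi\rangle=0$, the function $p$ has zeros. Let $x_-\le x_+$ be the smallest and the largest.

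Suppose $p>0$ on $(x_+,\infty)$. There
$$\big(\phi^2(q/\phi)'\big)'=-E\phi p<0,$$
and both $\phi^2(q/\phi)'$ and $q/\phi$ vanish at $+\infty$. Hence $q/\phi$ increases to zero, so $q<0$. For $p_+=p\,1_{x>x_+}$ we obtain
$$\langle L_+p_+,p_+\rangle=E\int_{x_+}^\infty pq<0.$$
The same inequality holds for the opposite sign of $p$, and for $p_-=p\,1_{x<x_-}$. The functions $p_\pm$ live on disjoint intervals, so $L_+$ has two negative directions. This contradicts (2.2). ∎

The next estimate is uniform through the edges $E=\pm\omega_0$ of the continuum.

**Lemma 3.** *There is a constant $C$ such that, for all real $E$ and all compactly supported $Y\in H^2$,*
$$\|wY\|\le C\Big(\|\mathcal H_EY\|_{L^1}+\Big|\int(f-h)\eta\Big|\Big).\tag{5.1}$$

*Proof.* Exchanging $f$ and $h$, we may assume $E\ge0$. Suppose that $\|wY_n\|=1$ while the bracket in (5.1) tends to zero, with frequencies $E_n$. Then
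$$G_n=(G_n^1,G_n^2)=\mathcal H_{E_n}Y_n-PY_n$$
is bounded in $L^1$. Let $k_n=\sqrt{E_n-\omega_0}$, taken in $[0,\infty)\cup i(0,\infty)$. Since $f_n$ has compact support,
$$2k_nf_n=i\int e^{ik_n|x-y|}G_n^1(y)\,dy,\qquad 2f_n'=-\int\operatorname{sgn}(x-y)\,e^{ik_n|x-y|}G_n^1(y)\,dy.\tag{5.2}$$
The same formulas hold for $h_n$ and $G_n^2$, with $k_n$ replaced by $i\sqrt{E_n+\omega_0}$.

If $E_n\to\infty$, these formulas give $\|Y_n\|_\infty\to0$, which is impossible. So we may assume $E_n\to E$.

By (5.2), $Y_n'$ is uniformly bounded, and hence $|Y_n|\lesssim1+|x|$. A subsequence converges locally uniformly to some $Y$. Dominated convergence gives
$$\|wY\|=1,\qquad\int(f-h)\eta=0,\qquad G_n\to G=-PY\ \text{ in }L^1.$$
The formulas (5.2) pass to the limit, and $\mathcal H_EY=0$. Since $G$ decays exponentially, so do $h$ and $h'$. There are four possibilities.

- If $E=0$, then $f$ also decays. So $p=0$ and $q=c\phi$. The constraint and Lemma 1 give $c=0$.
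- If $0<E<\omega_0$, then $f$ and $f'$ decay exponentially, and Lemma 2(a) applies.
- If $E=\omega_0$, the first formula in (5.2) gives $\int G^1=0$. The second then shows that $f'$ decays exponentially, and Lemma 2(a) applies.
- If $E>\omega_0$, then $f=c_\pm e^{ik|x|}+o(1)$ and $f'=\pm ikc_\pm e^{ik|x|}+o(1)$ at $\pm\infty$. The current $\operatorname{Im}(\bar ff'+\bar hh')$ is constant, because $P$ is real and symmetric. Thus $k|c_+|^2=-k|c_-|^2$, so $c_\pm=0$, and Lemma 2(b) applies.

In every case $Y=0$, contradicting $\|wY\|=1$. ∎

## VI. Asymptotic stability

We now prove Theorem 1. All implicit constants are independent of $\delta$, of the final time $T$, and of the length $R$ introduced below.

### A. Collective coordinates

By Lemma 1 and the implicit function theorem, we can write $\psi=e^{i\theta}(\phi_\omega+u)$ with $u=u_1+iu_2$ and
$$\langle u_1,\phi_\omega\rangle=0,\qquad\langle u_2,\eta\rangle=0,\qquad\|u\|_{H^1}+|\omega-\omega_0|\le\epsilon\equiv C\delta.\tag{6.1}$$
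The Jacobian of the two conditions at $\phi$ is $-\langle\phi,\eta\rangle$ times the identity. The functions $\theta$ and $\omega$ are $C^1$, because $\psi$ is $C^1$ with values in $H^{-1}$.

Let $n(\psi)=|\psi|^{2\kappa}\psi$, with real derivative $n'$. For bounded real $y$ and bounded complex $u$,
$$|n(y+u)-n(y)-n(u)|\lesssim|y|^r|u|,\qquad|y|\,|n(y+u)-n(y)-n'(y)u|\lesssim|y|^r|u|^2.\tag{6.2}$$
Both bounds follow by treating $|u|\le|y|/2$ and $|u|>|y|/2$ separately. Also $n'$ is Hölder continuous of order $r$ on bounded sets.

The equation for $u$ is
$$iu_t=-u_{xx}+(V+\dot\theta)u-g[n(\phi_\omega+u)-n(\phi_\omega)]+(\dot\theta-\omega)\phi_\omega-i\dot\omega\eta_\omega.\tag{6.3}$$
In terms of the fixed operators $L_\pm$ it reads
$$iu_t=L_+u_1+iL_-u_2+\mathcal E,\qquad\mathcal E=(\dot\theta-\omega)(\phi_\omega+u)-i\dot\omega\eta_\omega+\mathcal N,\qquad|\mathcal N|\lesssim\epsilon^r|u|.\tag{6.4}$$

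Pair the real part of (6.4) with $\eta$, and the imaginary part of (6.3) with $\phi_\omega$. Using (6.1), we find
$$(\dot\theta-\omega)\langle\phi_\omega+u_1,\eta\rangle=\langle u_1,\phi-\phi_\omega\rangle-\langle\operatorname{Re}\mathcal N,\eta\rangle,$$
$$\dot\omega\,\langle\eta_\omega,\phi_\omega-u_1\rangle=(\dot\theta-\omega)\langle u_2,\phi_\omega\rangle-g\big\langle\operatorname{Im}[n(\phi_\omega+u)-n(\phi_\omega)-n'(\phi_\omega)u],\phi_\omega\big\rangle.$$
With (6.2), these give
$$|\dot\theta-\omega|\lesssim\epsilon^r\|wu\|,\qquad|\dot\omega|\lesssim\|wu\|^2,\qquad|\mathcal E|\lesssim\epsilon^r\big(|u|+w^4\|wu\|\big).\tag{6.5}$$
Equation (6.3) can therefore also be written as
$$iu_t=-u_{xx}+\dot\theta u-gn(u)+\mathcal R,\qquad|\mathcal R|\lesssim w^4\big(|u|+\|wu\|\big).\tag{6.6}$$

### B. Virial estimate

For large $R\ge4/a$ set
$$\zeta=\operatorname{sech}(x/R),\quad\Phi=R\tanh(x/R),\quad y=\zeta u,\quad X=\|\zeta^2u_x\|+R^{-1}\|\zeta^2u\|.$$
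Note that $w^{1/2}\le\zeta^2$. The functional $I=\int\Phi\operatorname{Im}(\bar uu_x)$ satisfies $|I|\le R\epsilon^2$. From (6.6),
$$\dot I=2\|y_x\|^2-R^{-2}\|\zeta y\|^2-\frac{g\kappa}{\kappa+1}\int\zeta^2|u|^{2\kappa+2}+\operatorname{Re}\int(2\Phi\bar u_x+\zeta^2\bar u)\mathcal R.\tag{6.7}$$
For $H^1$ solutions this holds in time-integrated form, by mollification. The term $\dot\theta u$ does not contribute.

Rescaling (A5) and applying it to $y-y(0)$ gives
$$R^{-2}\|\zeta y\|^2\le\|y_x\|^2+\frac4R|y(0)|^2.$$
Also $|y(0)|\lesssim\|y_x\|+\|wu\|$. Since $\zeta^2u_x=\zeta y_x-\zeta\zeta'u$ and $|\zeta'|\le\zeta/R$, it follows that $X\lesssim\|y_x\|+\|wu\|$.

We treat the nonlinear term as in [13]. It is bounded by a multiple of $J=\int e^{2\kappa|x|/R}|y|^{2\kappa+2}$. Integrate by parts on each half-line and discard the boundary terms at $0$, which are negative. Since $e^{|x|/R}|y|\le2|u|$,
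$$J\lesssim R\int e^{2\kappa|x|/R}|y|^{2\kappa+1}|y_x|\lesssim R\,\epsilon^\kappa J^{1/2}\|y_x\|.$$
Hence $J\lesssim R^2\epsilon^{2\kappa}\|y_x\|^2$.

Finally, $|\Phi|\le|x|$, so the last term of (6.7) is $O\big((X+\|wu\|)\|wu\|\big)$. For $R$ large and $R\epsilon^\kappa$ small we conclude that $\dot I\ge cX^2-C\|wu\|^2$ with $c>0$. Therefore
$$\int_0^TX^2\,dt\lesssim R\epsilon^2+\int_0^T\|wu\|^2\,dt.\tag{6.8}$$

### C. Local decay

For $T>2$ choose a smooth function $0\le\rho(t)\le1$, supported in $(0,T)$, equal to $1$ on $[1,T-1]$, and with $|\dot\rho|\le2$. By (6.4), the function $Z=\rho\chi_Ru=Z_1+iZ_2$ satisfies
$$iZ_t-L_+Z_1-iL_-Z_2=\mathcal F\equiv\rho\,(\chi_R\mathcal E+2\chi_R'u_x+\chi_R''u)+i\dot\rho\,\chi_Ru.$$
Let $Y(E)=\int e^{iEt}(Z,\bar Z)\,dt$. It has compact support in $x$ and solves
$$\mathcal H_EY(E)=-\int e^{iEt}(\mathcal F,\bar{\mathcal F})\,dt.$$
Apply Lemma 3, the bound $\|\cdot\|_{L^1}\lesssim\|(1+|x|)^{3/4}\,\cdot\|$, and Plancherel's theorem. This gives
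$$\int\|wZ\|^2dt\lesssim\int\Big(\|(1+|x|)^{3/4}\mathcal F\|^2+\langle Z_2,\eta\rangle^2\Big)dt.$$

On $|x|\le2R$ the $L^2$ norms of $u_x$ and $u/R$ are $O(X)$. With (6.5), this yields
$$\|(1+|x|)^{3/4}\mathcal F\|\lesssim(R^{-1/4}+\epsilon^rR^{7/4})X+\epsilon^r\|wu\|+R^{3/4}\epsilon|\dot\rho|.$$
The orthogonality condition in (6.1) gives
$$|\langle Z_2,\eta\rangle|\lesssim\|w(1-\chi_R)u\|\le Re^{-aR/2}X.$$
The same bound controls $\|w(\rho u-Z)\|$. The two unit intervals on which $\rho\ne1$ contribute $O(\epsilon^2)$. Altogether,
$$\int_0^T\|wu\|^2dt\lesssim(R^{-1/2}+\epsilon^{2r}R^{7/2})\int_0^T\big(X^2+\|wu\|^2\big)dt+R^{3/2}\epsilon^2.\tag{6.9}$$

Insert (6.8) into (6.9). Fix $R$ large and then take $\epsilon$ small, so that the integral on the right is absorbed. Letting $T\to\infty$, we obtain
$$\int_0^\infty\big(X^2+\|wu\|^2\big)dt\le C\delta^2.$$
Since $\|wu\|_{H^1}\lesssim X+\|wu\|$, this is (1.3).

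By (6.5), $\dot\omega$ is integrable, so $\omega(t)$ has a limit $\omega_+$. By (6.6), the integrable function $\|wu\|^2$ has a bounded derivative, so it tends to zero. Together with the $H^1$ bound, this shows that $u\to0$ uniformly on bounded intervals. Theorem 1 is proved. ∎

## VII. Conclusions

For a repulsive nonlinearity with $\kappa\ge1$, every exact Pöschl–Teller soliton is asymptotically stable, which strengthens the linear stability found in [3]. The same holds in explicit domains for $\kappa<1$ and for an attractive nonlinearity. For a repulsive nonlinearity of any power, it also holds for all ground states of exponentially decaying wells with one bound state. The stability boundary for $\kappa>2$ is the first zero of the series (1.4), and Derrick's theorem strictly overestimates the stable domain.

Several questions remain open. We have not decided stability on the curve $\tilde b=\tilde b_*$ itself. We have not treated asymptotic stability when an internal mode or an edge resonance is present. The count (1.6) concerns the linearized equation. Finally, the convergence proved here is local in space and does not describe the radiation at infinity.

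## Appendix: Useful integrals and identities

As in [3], let
$$c_1[\gamma]=\int s^{2\gamma}dx,\qquad c_1[\gamma+1]=\frac{2\gamma}{2\gamma+1}c_1[\gamma].\tag{A1}$$
For a function $y(\tau)$ we have
$$L_-(s^\gamma y)=-s^{\gamma+2}(1-\tau^2)^{-\gamma}\,\partial_\tau\big[(1-\tau^2)^{\gamma+1}\partial_\tau y\big].$$
This is the Gegenbauer operator, which gives $L_-e_n=\sigma_ns^2e_n$. The standard normalization [20] is
$$\|se_n\|^2=c_1[\gamma+1]\,\frac{(2\gamma+1)_n}{n!}\,\frac{2\gamma+1}{2n+2\gamma+1}.\tag{A2}$$

For $n\ge2$, the difference $C_n^{(\gamma+1/2)}-C_{n-2}^{(\gamma+1/2)}$ is proportional to the orthogonal polynomial of degree $n$ for the weight $(1-\tau^2)^{\gamma-1}$ [20]. Its integral against that weight vanishes. Hence
$$\langle s^\gamma,e_{2m}\rangle=\int_{-1}^1(1-\tau^2)^{\gamma-1}C_{2m}^{(\gamma+1/2)}(\tau)\,d\tau=c_1[\gamma].\tag{A3}$$

Direct differentiation and an integration by parts give
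$$(L_--\sigma_1s^2)\big[(1-x\tau)s^\gamma\big]=-2\gamma s^\gamma,\qquad\int(1-x\tau)s^{2\gamma}dx=\Big(1-\frac1{2\gamma}\Big)c_1[\gamma].\tag{A4}$$

Since $-\tau''=2s^2\tau$, every bounded $v$ with $v'\in L^2$ and $v(0)=0$ satisfies
$$\int\big(|v'|^2-2s^2|v|^2\big)=\int\tau^2|(v/\tau)'|^2\ge0.\tag{A5}$$

Finally, $(s^2)''=4s^2-6s^4$ and $(s^2\tau)'=3s^4-2s^2$. Integrating (4.1) by parts then gives
$$\begin{aligned}\mathcal Q_\sigma[v]={}&\int v''^2+\big[2\gamma^2+(2\alpha-\sigma)s^2\big]v'^2\\&+\int\Big\{\big[\alpha(6+\alpha)-\sigma\gamma(3-\gamma)\big]s^4+\big[\alpha(2\gamma^2-4)+\sigma\gamma(2-\gamma)\big]s^2\Big\}v^2,\end{aligned}\tag{A6}$$
where $6+\alpha=(3-\gamma)(2+\gamma)$.

## References

1. P. G. Kevrekidis, J. Cuevas-Maraver, A. Saxena, F. Cooper and A. Khare, Phys. Rev. E **92**, 042901 (2015).
2. F. Cooper, A. Khare, A. Comech, B. Mihaila, J. F. Dawson and A. Saxena, arXiv:1604.03970.
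3. J. F. Dawson, F. Cooper, A. Khare, B. Mihaila, E. Arévalo, R. Lan, A. Comech and A. Saxena, arXiv:1705.07253.
4. P. Germain, arXiv:2410.04508.
5. T. Mizumachi, arXiv:math/0605031.
6. S. Cuccagna and M. Maeda, arXiv:1904.11869 and arXiv:2109.08108.
7. G. Chen, arXiv:2106.10106.
8. Z. Gang and I. M. Sigal, arXiv:math-ph/0411050.
9. S. Masaki, J. Murphy and J. Segata, arXiv:2008.11645.
10. Y. Martel, Probab. Math. Phys. **3**, 839 (2022).
11. S. Cuccagna and M. Maeda, arXiv:2404.14287.
12. S. Cuccagna, D. Del Santo and M. Maeda, arXiv:2610.41549.
13. M. Kowalczyk, Y. Martel and C. Muñoz, J. Eur. Math. Soc. **24**, 2133 (2022).
14. S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007).
15. M. I. Weinstein, Comm. Pure Appl. Math. **39**, 51 (1986).
16. M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **74**, 160 (1987).
17. N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).
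18. C. Collot, P. Germain and E. Pacherie, arXiv:2503.02957.
19. E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Ch. 3, Theorem 8.1.
20. *NIST Digital Library of Mathematical Functions*, Secs. 18.3, 18.8 and 18.9.
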